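\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
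\newcommand{\sm}{\mathsf m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}

\begin{document}

\title[HAM: almost sure growth]
{Hyperbolic Anderson model with white or rough noise: almost sure growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sample paths of the one-dimensional hyperbolic Anderson model
in the Skorokhod sense. For time-independent white noise, the moments are
known to grow like $\exp(ct^{3/2})$. We prove that the solution itself
grows at this speed, up to a power of $\log t$ in the exponent, almost
surely and at any fixed point. For noise that is fractional in time, with
Hurst parameter $H_0\in(1/2,1)$, and white or rough in space, with
$H\in(1/4,1/2]$, we prove the same on any fixed interval of length two,
with the moment exponent $(2H_0+2H)/(2H+1)$. Thus the superexponential
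growth of these models is not confined to rare peaks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the hyperbolic Anderson model
(HAM) on the line,
\begin{equation}\label{ham}
\begin{dcases}
 \dd_t^2u=\dd_x^2u+u\diamond\dot W, & t>0,\ x\in\R,\\
 u(0,x)=1,\quad \dd_tu(0,x)=0, & x\in\R.
\end{dcases}
\end{equation}
The product $\diamond$ is the Wick product, so stochastic integrals are
Skorokhod integrals \cite{Nua06}. The noise is centered and Gaussian, with
\begin{equation}\label{cov}
 \E[W(\phi)W(\psi)]=\iint|t-s|^{2H_0-2}
 \big\langle\phi(t,\cdot),\psi(s,\cdot)\big\rangle_{\dot H^{1/2-H}}\,dt\,ds,
\end{equation}
where $\|f\|_{\dot H^s}^2=\frac1{2\pi}\int|\xi|^{2s}|\widehat f(\xi)|^2d\xi$.
We take $1/2<H_0\le1$ and $1/4<H\le1/2$. In space, the noise is white if
$H=1/2$ and rough if $H<1/2$. In time, it is fractional if $H_0<1$ and
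constant if $H_0=1$.

In this range \eqref{ham} has a unique solution
\cite{BS17,SSX20,BCC22,BY24}, and its moments are well understood. For every
$p\ge2$, as $t\to\infty$,
\begin{equation}\label{beta}
 \log\|u(t,x)\|_p\asymp t^\beta,\qquad
 \beta\coloneqq\frac{2H_0+2H}{2H+1}>1 .
\end{equation}
For $H_0<1$, this is due to Balan and Conus \cite{BC16} when $H=1/2$, and to
Song, Song, and Xu \cite{SSX20} when $H<1/2$. For $H_0=1$, the exact constant
was found by Balan, Chen, and Chen \cite{BCC22} for white noise and by Wang,
Xia, and Zheng \cite{WXZ26} for rough noise. The latter paper reaches the
solvability threshold $H=-1/4$. Exact moment asymptotics for other noises, and
for the Stratonovich equation, appear in \cite{BCW26,CH25,Che26}.

These works are motivated by intermittency \cite{CM94,DM09}. Fast growth of
the moments is attributed to a few high peaks, away from which the solution
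should be far smaller. For the parabolic Anderson model, positivity justifies
this reading. The Skorokhod solution is nonnegative with mean one, so at a
fixed point it exceeds $e^{\eps t}$ with probability at most $e^{-\eps t}$.
The solution of \eqref{ham} also has mean one, but it need not be
nonnegative, and \eqref{beta} does not say how large it typically is. For the
noises \eqref{cov}, we know of no almost sure lower bound in the literature.

\subsection{Main results}

We show that the typical solution grows on the same scale as the moments.
Since $u$ may oscillate, we measure its size by a running maximum. We always
use the continuous version of $u$ given by Proposition~\ref{prop_up}.

\begin{theorem}\label{thm_white}
Let $\dot W$ be time-independent white noise, that is, $H_0=1$ and $H=1/2$.
There are constants $c,C>0$ such that, for every $x\in\R$, almost surely for
all large $t$,
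\[
 \frac{c\,t^{3/2}}{(\log t)^{36}}\le\log\max_{s\le t}|u(s,x)|\le Ct^{3/2}.
\]
\end{theorem}

\begin{theorem}\label{thm_rough}
Let $1/2<H_0<1$ and $1/4<H\le1/2$. There are constants $\kappa,C>0$ such
that, for every $x\in\R$, almost surely for all large $t$,
\[
 \frac{t^{\beta}}{(\log t)^{\kappa}}
 \le\log\max_{s\le t,\ |x'-x|\le1}|u(s,x')|\le Ct^{\beta}.
\]
\end{theorem}

In particular, the almost sure growth exponent equals the moment exponent.

\begin{corollary}
In the setting of either theorem, for every $x\in\R$ and $p\ge2$, almost
surely,
\[
 \lim_{t\to\infty}
 \frac{\log\log\max_{s\le t,\,|x'-x|\le1}|u(s,x')|}{\log t}
 =\lim_{t\to\infty}\frac{\log\log\|u(t,x)\|_p}{\log t}=\beta .
\]
\end{corollary}

By Fubini's theorem, almost surely the conclusion of
Theorem~\ref{thm_white} holds at Lebesgue-almost every $x$. So whatever
peaks the solution has, they rise above a background that itself grows
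superexponentially.

\subsection{Proof strategies and remarks}

The upper bounds follow from moment estimates. For the lower bounds, let
$u_g$ be the solution driven by $gW$. It is an entire function of the coupling
$g$, and by scaling, large $g$ corresponds to large time. The classical
minimum modulus principle says that an entire function of order less than one
cannot stay small on the real axis \cite{Lev96}. The chaos estimates only give
order $2/(2H+1)\ge1$, so this principle does not apply to $u_g$.

Both proofs therefore pass to Malliavin derivatives of high order. With high
probability, each derivative enlarges a Gaussian polynomial by at most a power
of its degree. This is Kane's strong anticoncentration \cite{Kan12}. It then
suffices to find a derivative of order $k$ that is much larger than $t^{Ck}$.

\smallskip\noindent$\bullet$ {\bf Time-independent noise.}
We differentiate on the two sides of a short interval $[0,y]$ and collect the
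results in an $m\times m$ matrix. As in \cite{BCC22,CH25,WXZ26}, a Laplace
transform in time leads to Brownian local times. By the Ray--Knight theorem,
the transformed matrix factors through an evolution across $[0,y]$. At Laplace
parameter $\ld$ and without noise, the singular values of this evolution are
$e^{-k\ld y}$, $k\ge1$. Wick ordering adds the self-repulsion of the Edwards
model \cite{HHK97}. This makes the singular values much smaller when $\ld$ is
below a small multiple of $m^{1/3}$, but its effect decays like $\ld^{-2}$.

Sums of logarithms of the largest singular values are subharmonic in $\ld$,
a fact familiar from the theory of Lyapunov exponents \cite{Her83}. If $u$
grew slowly, such a sum would be controlled on the whole right half-plane.
The effect of the repulsion could then decay no faster than $\ld^{-1}$, which
is a contradiction.

\smallskip\noindent$\bullet$ {\bf Time-dependent noise.}
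We differentiate at $k$ space-time locations along a broken light ray.
Causality confines the chaos kernels of this derivative to a thin tube. As a
result, over a long range of couplings, the derivative grows like an entire
function of order less than one (Lemma~\ref{lem_tube}). The minimum modulus
argument becomes available once one Taylor coefficient is known to be large
with probability at least $1/2$. An $L^2$ bound is not enough for this, and the
rough covariance has no sign. We project the noise onto a finite-dimensional
space of potentials on which the relevant deterministic quantity is a perfect
square, and then apply Proposition~\ref{prop_typ}.

\begin{remark}[The role of the Wick product]
Suppose that $\diamond$ is replaced by the ordinary product in the setting of
Theorem~\ref{thm_white}. By finite speed of propagation and the spectral
theorem, growth is then limited by $\cosh(t\sqrt{\Lambda_t})$, where
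$\Lambda_t$ is the top eigenvalue of $\dd_x^2+\dot W$ on an interval of length
$O(t)$. This eigenvalue is of order $(\log t)^{2/3}$ \cite{McK94}. The exponent
$3/2$ in Theorem~\ref{thm_white} is therefore produced by Wick ordering.
\end{remark}

\begin{remark}[What remains open]
We have not optimized the powers of $\log t$, and we do not obtain an almost
sure limiting constant. We also do not treat noise that is both
time-independent and rough, which is the setting of \cite{WXZ26}. The first
proof needs the noise to be independent on disjoint intervals, and the second
needs it to vary in time. We expect the exponent $\beta$ in that case too.
\end{remark}

\smallskip\noindent$\bullet$ {\bf Organization of the paper.}
Section~\ref{sec_pre} sets up the chaos expansion and proves the upper bounds.
Section~\ref{sec_poly} contains the pathwise estimates for Gaussian
polynomials. The two lower bounds are proved in Sections~\ref{sec_white}
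and~\ref{sec_rough}, which are independent of each other.

\section{Preliminaries}\label{sec_pre}

Constants $c,C>0$ depend only on $H_0$ and $H$ unless stated otherwise, and
their values may change. By spatial stationarity, we prove the theorems for
$x=0$.

\subsection{The Gaussian Hilbert space}

Let $\HH=\HH_{H_0,H}$ be the Hilbert space defined by \eqref{cov}. We write
$I_n$ for the multiple Wiener--It\^o integral and $D_e$ for the Malliavin
derivative in the direction $e\in\HH$. When $H_0=1$, we regard $W$ as a noise on
$\R$. When $H_0<1$, up to constant factors in the norms,
\[
 \HH=\dot H^{1/2-H_0}\otimes\dot H^{1/2-H},\qquad
 \HH^*=\dot H^{H_0-1/2}\otimes\dot H^{H-1/2},
\]
and $\iota\colon\HH\to\HH^*$ is the isometry with
$\langle h,h'\rangle_\HH=\int h\,\iota h'$.

We use the following standard facts, for $-1/2<s<s+\eps<1/2$; see for instance
\cite{Tri10}. They also hold for Hilbert-valued functions, since inequalities
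between Hilbert norms pass to tensor products.
\begin{itemize}
\item[(S1)] Multiplication by the indicator of an interval $I$ is bounded on
$\dot H^s$, uniformly in $I$, and $\|\ind_I\|_{\dot H^s}=c|I|^{1/2-s}$.
\item[(S2)] The operator $A_K$ that averages over the cells of
$K^{-1}\mathbb Z$ is bounded on $\dot H^s$, uniformly in $K$, and
$\|f-A_Kf\|_{\dot H^s}\le CK^{-\eps}\|f\|_{\dot H^{s+\eps}}$.
\item[(S3)] If $f$ is supported in an interval $I$, then
$\|f\|_{\dot H^s}\le C|I|^\eps\|f\|_{\dot H^{s+\eps}}$.
\item[(S4)] For $s>0$, we have
$\|f\|_{\dot H^s}^2=c\iint|f(x)-f(x')|^2|x-x'|^{-1-2s}dx\,dx'$. Hence, for
$s\ge0$, functions whose supports have bounded overlap satisfy
$\|\sum f_i\|_{\dot H^s}^2\le C\sum\|f_i\|_{\dot H^s}^2$.
\end{itemize}

\begin{lemma}\label{lem_half}
For $0\le s<1/4$, multiplication by the indicator of a half-plane is bounded on
$\dot H^s\otimes\dot H^s$, uniformly over all half-planes.
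\end{lemma}

\begin{proof}
After an affine change of each coordinate, the half-plane is $\{x_1>0\}$ or
$\{x_2>0\}$, which are covered by (S1), or it is $\{x_1>x_2\}$. In the last
case, on the Fourier side, the operator combines the identity and the Hilbert
transform along the lines $\xi_1+\xi_2=\eta$. On such a line, the weight
$|\xi|^{2s}|\eta-\xi|^{2s}$ is the geometric mean of two translates of the $A_2$
weight $|\xi|^{4s}$. It is therefore in $A_2$ uniformly in $\eta$, and
\cite{HMW73} applies.
\end{proof}

\subsection{Wiener chaos and the upper bounds}

For $z=(t,x)$ and $z'=(t',x')$ in $\R_+\times\R$, write $z\prec z'$ if
$|x'-x|<t'-t$. A \emph{chain} is a finite set that is totally ordered by
$\prec$. The wave kernel is $\frac12\ind_{\{z\prec z'\}}$, so the solution driven
by $gW$ is
\begin{equation}\label{chaos}
 u_g(z)=\sum_{n\ge0}g^nI_n(f_{n,z}),\qquad
 f_{n,z}(z_1,\dots,z_n)=2^{-n}\ind_{\{z_1\prec\cdots\prec z_n\prec z\}} .
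\end{equation}
By the homogeneity of \eqref{cov}, for $g>0$ we have the identity in law of
random fields
\begin{equation}\label{scale}
 \big(u_g(z)\big)_z\overset{d}{=}\big(u(g^{1/(H_0+H)}z)\big)_z .
\end{equation}

The bound \eqref{kernel} below is known. We include its short proof because we
need the same argument for increments.

\begin{proposition}\label{prop_up}
For $z=(t,x)$ and $n\ge1$,
\begin{equation}\label{kernel}
 \|I_n(f_{n,z})\|_2\le\big(Ct^{H_0+H}n^{-H-1/2}\big)^n .
\end{equation}
The solution has a continuous version, which satisfies the upper bounds in
Theorems~\ref{thm_white} and~\ref{thm_rough}.
\end{proposition}

\begin{proof}
If $h$ is supported in $[0,t]\times\R$, Schur's test gives
\begin{equation}\label{schur}
 \|h\|_\HH^2\le Ct^{2H_0-1}\int\|h(s,\cdot)\|_{\dot H^{1/2-H}}^2\,ds .
\end{equation}
Different time orders have disjoint supports, so
\[
 \|I_n(f_{n,z})\|_2^2\le(Ct^{2H_0-1})^n\int_{0<s_1<\cdots<s_n<t}
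 \|f_{n,z}(s,\cdot)\|_{(\dot H^{1/2-H})^{\otimes n}}^2\,ds .
\]
Along a chain, $s_j-x_j$ increases and stays in an interval of length $2t$. Cut
this interval into $n$ equal parts. There are at most $4^n$ monotone
assignments of points to parts. For fixed times and a fixed assignment, the
kernel is a product of $n$ indicators of intervals of length $2t/n$ and at most
$2n$ indicators of half-planes. By Lemma~\ref{lem_half} and (S1), its norm is at
most $C^n(t/n)^{Hn}$. This proves \eqref{kernel}.

Now let $t\ge1$, and let $z,z'\in[0,t]\times\R$ with $|z-z'|\le1$. In
$f_{n,z}-f_{n,z'}$, at fixed times, $x_n$ is confined to two intervals of length
$O(|z-z'|)$. The same argument gives \eqref{kernel} with the extra factor
$(n|z-z'|)^H$. By hypercontractivity,
\[
 \|u(z)\|_8\le e^{Ct^\beta},\qquad
 \|u(z)-u(z')\|_8\le|z-z'|^He^{Ct^\beta}.
\]
Since $8H>2$, Kolmogorov's criterion gives a continuous version with
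$\|\max_{[0,t]\times[-1,1]}|u|\|_8\le e^{Ct^\beta}$. Apply Markov's inequality
and the Borel--Cantelli lemma along integer $t$.
\end{proof}

\section{Pathwise estimates for Gaussian polynomials}\label{sec_poly}

A \emph{polynomial of degree $d$} is an element of the sum of the chaoses of
order at most $d$. For a closed subspace $\cK\subset\HH$, let $\cN$ be the number
operator in the variables $W(\cK^\perp)$. It multiplies by $j$ the component
that has chaos order $j$ in these variables. The next lemma collects variants of
\cite[Lemma~9]{Kan12}; the passage to Hilbert-valued polynomials follows
\cite{OSTK21}.

\begin{lemma}\label{lem_kane}
Let $Q$ be a polynomial of degree $d\ge1$, and let $\tau\ge1$.
\begin{enumerate}
\item[\rm(i)] If $\|e\|_\HH=1$, then $\PP(|D_eQ|>\tau|Q|)\le Cd^2/\tau$. This
also holds for $Q$ with values in a Hilbert space.
\item[\rm(ii)] $\PP(|\cN Q|>\tau|Q|)\le Cd^2/\sqrt\tau$.
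\item[\rm(iii)] If $Q=p(X)$, with $X$ standard Gaussian in $\R^M$, then
$\PP(|X\cdot\nabla p(X)|>\tau|Q|)\le Cd^2\sqrt M/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given the noise orthogonal to $e$, we have $Q=q(W(e))$ for a polynomial $q$.
The inequality $|q'|>\tau|q|$ can hold only within distance $d/\tau$ of one of
the zeros of $q$. This proves the scalar case. In the Hilbert-valued case, apply
it to $\langle Q,Y\rangle$, where $Y$ is an independent isonormal process. If
$|D_eQ|>10\tau|Q|$, then $|\langle D_eQ,Y\rangle|>\tau|\langle Q,Y\rangle|$ with
conditional probability at least $1/2$.

(ii) By approximation, we may assume that $Q$ depends on finitely many Gaussian
variables. Let $X$ be those in $\cK^\perp$, and let $X'$ be an independent copy.
Replacing $X$ by $X\cos\theta+X'\sin\theta$ gives a trigonometric polynomial
$q(\theta)$ of degree $d$, which is stationary in $\theta$. The inequality
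$|q''|>\tau|q|$ forces $e^{i\theta}$ to lie within distance $Cd/\sqrt\tau$ of one
of at most $2d$ points. Hence
$\PP(|q''(0)|>\tau|q(0)|)\le Cd^2/\sqrt\tau$. Given $W$, the variable $q''(0)$ is
a quadratic polynomial in $X'$ with mean $-\cN Q$. By hypercontractivity and the
Paley--Zygmund inequality, $|q''(0)|\ge\frac12|\cN Q|$ with conditional
probability at least $c$.

(iii) We may assume $\tau\ge2d$. Given $X/|X|$, the argument in (i) confines
$\log|X|$ to $d$ intervals of length $Cd/\tau$. The density of $\log|X|$ is at
most $C\sqrt M$.
\end{proof}

If $F=\sum F_n$ is a chaos expansion and the $e_i$ are unit vectors, then
\begin{equation}\label{derL2}
 \|D_{e_1}\cdots D_{e_k}F\|_2^2\le k!\sum_n2^n\|F_n\|_2^2 .
\end{equation}

\begin{corollary}\label{cor_der}
Let $F=\sum F_n$ be Hilbert-valued, with $\|F_n\|_2\le4^{-n}$ for $n\ge d$. For
$1\le k\le d$ and unit vectors $e_1,\dots,e_k$, with probability at least
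$1-Cd^{-4}$,
\[
 |D_{e_1}\cdots D_{e_k}F|\le d^{8k}(1+|F|).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem_kane}(i) $k$ times with $\tau=d^7$, starting from
$\sum_{n<d}F_n$. The remainder and its derivative are controlled by
\eqref{derL2} and Markov's inequality.
\end{proof}

A chaos of order $n$ can be typically smaller than its $L^2$ norm by a factor
of order $\sqrt{n!}$. An example is $\operatorname{Re}(X_1+iX_2)^n$. The next
result, used in Section~\ref{sec_rough}, rules this out when the chaos depends
mostly on few variables and has a large trace in them.

\begin{proposition}\label{prop_typ}
Fix $\gamma>0$. Let $\Pi$ be the projection onto a subspace $\cK$ with
orthonormal basis $e_1,\dots,e_M$, where $M\le\sqrt n$. Let $X_l=W(e_l)$, and
for $f\in\HH^{\otimes n}$ put
$\sm=\E\langle f,(\sum X_le_l)^{\otimes n}\rangle$. Suppose that, for some
$\cA>0$ and $\Lambda\ge2$,
\[
 \big\|I_n\big((\Pi+n^\gamma\Pi^\perp)^{\otimes n}f\big)\big\|_2\le\cA,
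 \qquad |\sm|\ge\Lambda^{-n}\cA .
\]
Then $\PP(|I_n(f)|\ge\Lambda^{-C_\gamma n}\cA)\ge1/2$, provided that
$n\ge n_0(\gamma)$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be $\cN$ or $X\cdot\nabla$, and let $Q=\sum_{j=0}^nQ_j$ be a
polynomial of degree $n$ with $\mathcal DQ_j=jQ_j$. For $1\le d\le n$,
\[
 \prod_{i=1}^d\Big(1-\frac{\mathcal D}i\Big)Q
 =Q_0+(-1)^d\sum_{j>d}\binom{j-1}{d}Q_j .
\]
Apply Lemma~\ref{lem_kane} $d$ times with $\tau=n^8$. With probability $1-o(1)$,
\begin{equation}\label{peel}
 |Q_0|\le n^{9d}|Q|+2^n\sum_{j>d}|Q_j| .
\end{equation}
We use this inequality twice.

First, let $p^*(x)=\langle f,(\sum x_le_l)^{\otimes n}\rangle$, extended to
$\C^M$, so that $|p^*(x)|\le\cA|x|^n/\sqrt{n!}$. Then
$I_n(\Pi^{\otimes n}f)=p(X)$, where $p(x)=\E\,p^*(x+iX)$. In particular,
$|p(0)|=|\sm|$. Since $\E|X|^n\le(M+n)^{n/2}$, we have $|p(x)|\le C^n\cA$ for
$|x|\le\sqrt n$. On the event $|X|\le n^{1/3}$, which has probability $1-o(1)$,
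Cauchy's estimate bounds the homogeneous part of $p(X)$ of degree $j$ by
$C^n\cA n^{-j/6}$. Use \eqref{peel} with $\mathcal D=X\cdot\nabla$ and
\[
 d=\min\big(n,\lceil C_1n\log\Lambda/\log n\rceil\big).
\]
If $C_1$ is large, the last term in \eqref{peel} is at most $|\sm|/2$. Hence
$|p(X)|\ge\Lambda^{-C_2n}\cA$ with probability $1-o(1)$.

Second, take $Q=I_n(f)$ and $\mathcal D=\cN$. Then $Q_0=p(X)$ and
$\|Q_j\|_2\le\cA n^{-\gamma j}$. Choose $d$ as before, with a larger $C_1$ that
depends on $C_2$ and $\gamma$. By Markov's inequality, the last term in
\eqref{peel} is at most $\frac12\Lambda^{-C_2n}\cA$ with probability $1-o(1)$.
The claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm_white}: time-independent white noise}
\label{sec_white}

In this section, $W$ is white noise on $\R$ and $m$ is a large integer. With a
small constant $c_1$ and a large constant $C_0$, both fixed below, set
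\begin{gather*}
 R=(\log m)^6,\qquad \ld_1=c_1m^{1/3},\qquad \ld_2=R\ld_1,\qquad \ld_3=R^4\ld_1,\\
 y=R^{3/2}/\ld_1,\qquad h_*=C_0my,\qquad T=m^{2/3}R^4,\qquad
 A=\tfrac12m(m-1)y .
\end{gather*}

\begin{proposition}\label{prop_white}
For every large $m$, there is $g\in[1/2,1]$ such that
\[
 \PP\Big(\max_{t\le T}|u_g(t,0)|\le e^m\Big)\le m^{-c}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_white}]
By \eqref{scale}, the same bound holds with $u$ in place of $u_g$. Apply the
Borel--Cantelli lemma along $m=2^j$. Since $T^{3/2}=m(\log m)^{36}$ and the
running maximum is monotone, we obtain the lower bound.
\end{proof}

For $t\le T$, the variable $u_g(t,0)$ depends only on the noise in $[-T,T]$. For
the rest of this section, we therefore replace $W$ by its restriction to
$[-T,T]$. This replaces $u_g$ by a conditional expectation, so \eqref{kernel}
remains valid.

\subsection{A matrix of Malliavin derivatives}

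Let $L_s$ be the occupation density at time $s$ of a Brownian motion with
generator $\dd_x^2$, started at $0$ and independent of $W$. We write $\bE$ for
the expectation over this Brownian motion, and we put
\[
 \cE_g(L)=\exp\Big(gW(L)-\frac{g^2}2\int_{-T}^TL^2\Big),\qquad
 p_s(t)=\frac{e^{-t^2/4s}}{\sqrt{\pi s}} .
\]
Then $\ld\int_0^\infty e^{-\ld^2s}p_s(t)\,ds=e^{-\ld t}$, and for real $g$,
\begin{equation}\label{kannai}
 \bE[\cE_g(L_s)]=\int_0^\infty p_s(t)\,u_g(t,0)\,dt .
\end{equation}
Indeed, the left side is the Skorokhod solution of the parabolic Anderson model
\cite{Hu02}. The $n$th chaos kernels of the two sides have the same Laplace
transform in $s$, namely $\ld^{-2}$ times a product of $n$ kernels of
$(\ld^2-\dd_x^2)^{-1}$. By \eqref{kernel}, the norms of the chaoses of $u_g(t,0)$
sum to at most $Ce^{Ct^{3/2}}$, so we may integrate term by term.

We now choose the derivatives. Let $\phi_1$ and $\phi_2$ be $\ld_2^2$ times the
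indicators of $[-1/\ld_2,0]$ and $[-2/\ld_2,-1/\ld_2]$, and let
$\phi_i'(x)=\phi_i(y-x)$. For small $\kappa,\kappa'\in\C^2$, put
$U=\kappa\cdot\phi+\kappa'\cdot\phi'$. By the Feynman--Kac formula,
\[
 \ld_2^2\int_0^\infty e^{-\ld_2^2s}\,\bE\big[e^{\langle U,L_s\rangle}\big]\,ds
 =1+\varphi(0),
\]
where $\varphi$ is the decaying solution of $(\ld_2^2-\dd_x^2-U)\varphi=U$. On
$[0,y]$ we have $\varphi=ae^{-\ld_2x}+be^{-\ld_2(y-x)}$. Let $\eta=e^{-\ld_2y}$.
Solving the equation on the two outer half-lines gives
\[
 a=\sigma+\rho\eta b,\qquad b=\sigma'+\rho'\eta a .
\]
Here $(\rho,\sigma)$ is an analytic function of $\kappa$ that vanishes at $0$,
and $(\rho',\sigma')$ is the same function of $\kappa'$. By scaling, this
function does not depend on $m$. To first order,
\[
 \rho=\frac1{2\ld_2}\int_{-\infty}^0Ue^{2\ld_2x}\,dx,\qquad
 \sigma=\frac1{2\ld_2}\int_{-\infty}^0Ue^{\ld_2x}\,dx .
\]
The two gradients at $0$ are nonzero multiples of $(1,e^{-2})$ and $(1,e^{-1})$,
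so $(\rho,\sigma)$ are local coordinates. Solving for $a$ and $b$ gives
\[
 \varphi(0)=\sigma+(1+\rho)\frac{\eta\sigma'+\eta^2\sigma\rho'}{1-\eta^2\rho\rho'}
 =\sigma+(1+\rho)\sum_{k\ge1}\eta^k\alpha_k\alpha_k',
\]
where
\[
 \alpha_{2j+1}=\rho^j,\quad \alpha_{2j+2}=\rho^j\sigma,\qquad
 \alpha'_{2j+1}=\rho'^j\sigma',\quad \alpha'_{2j+2}=\rho'^{j+1}.
\]

For $1\le j,k\le m$, define polynomials $P_j$ and $P_k'$ as follows. The number
$P_j(\dd_\kappa)f(0)$ is the coefficient of $\alpha_j$ in the Taylor series of
$f/(1+\rho)$ in $(\rho,\sigma)$. The number $P_k'(\dd_{\kappa'})f(0)$ is the
coefficient of $\alpha_k'$ in the Taylor series of $f$ in $(\rho',\sigma')$.
These polynomials have degree at most $m$. By Cauchy's estimate, their
coefficients are bounded by $C^m$, and $P_k'(0)=0$. We abbreviate
$P_j(L)=P_j(\langle\phi_1,L\rangle,\langle\phi_2,L\rangle)$, and define $P_k'(L)$
in the same way with $\phi'$. For $L\ge0$,
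\begin{equation}\label{Pbd}
 |P_j(L)|\le m^{Cm}e^{\int_{-\infty}^0L},\qquad
 |P_k'(L)|\le m^{Cm}\big(e^{\int_y^\infty L}-1\big).
\end{equation}

Define two $m\times m$ matrices by
\begin{align*}
 M_{jk}(\ld,g)&=\ld\int_0^\infty e^{-\ld^2s}\,
 \bE\big[P_j(L_s)P_k'(L_s)\,\cE_g(L_s)\,\ind_{\{\max L_s\le h_*\}}\big]\,ds,\\
 V_{jk}(\ld)&=\int_0^Te^{-\ld t}v_{jk}(t)\,dt,\qquad
 v_{jk}(t)=P_j(g^{-1}D_\phi)\,P_k'(g^{-1}D_{\phi'})\,u_g(t,0).
\end{align*}
The cutoff $h_*$ will allow us to take $g$ complex in $M$.

\begin{lemma}\label{lem_approx}
If $C_0$ is large enough, then
\begin{equation}\label{free}
 \big\|M(\ld_2,0)-\ld_2^{-1}\operatorname{diag}(\eta,\eta^2,\dots,\eta^m)\big\|
 \le\eta^{2m}.
\end{equation}
For each $g\in[1/2,1]$, outside an event of probability at most $1/m$, the
inequality $\max_{t\le T}|u_g(t,0)|\le e^m$ implies
\begin{align}
 \|V(\ld)\|&\le m^{Cm} &&\text{for }\operatorname{Re}\ld\ge0,\label{tame}\\
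 \|V(\ld)-M(\ld,g)\|&\le e^{-m\ld y} &&\text{for }\ld\in[\ld_1,\ld_3].\label{close}
\end{align}
\end{lemma}

\begin{proof}
The probability that $\max L_s>h$ is at most $Ce^{-ch^2/s}$ \cite{BoS02}. Also,
$|P_jP_k'(L_s)|\le m^{Cm}e^s$ by \eqref{Pbd}, and $\cE_g$ is positive with mean
one. So removing the cutoff from $M_{jk}$ causes an error of mean at most
$m^{Cm}e^{-c\ld h_*}$. For large $C_0$, this is at most $e^{-3m\ld y}$. Taking
$g=0$ gives \eqref{free}, by the choice of the polynomials.

Apply Corollary~\ref{cor_der} to $F=u_g(\cdot,0)\in L^2(0,T)$, with $d=m^2$, for
each of the $O(m^4)$ derivatives that occur. The hypothesis holds by
\eqref{kernel}. On the resulting event, $\max_{t\le T}|u_g(t,0)|\le e^m$ implies
$\int_0^T|v_{jk}|\le m^{Cm}$, and hence \eqref{tame}.

Differentiating \eqref{kannai} gives
$\bE[P_jP_k'\cE_g(L_s)]=\int_0^\infty p_s(t)v_{jk}(t)\,dt$. Put $S=c_2\sqrt T$.
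After removing the cutoff, we pass from $M_{jk}$ to $V_{jk}$ in three steps.
\begin{itemize}
\item Discard $s>S$. The error has mean at most $m^{Cm}e^{-\ld^2S/2}$.
\item Discard $t>T$. The error is at most
$\int_T^\infty e^{-t^2/4S}|v_{jk}(t)|\,dt$. By \eqref{derL2} and \eqref{kernel},
$\|v_{jk}(t)\|_2\le m^{Cm}e^{Ct^{3/2}}$. So the error has mean at most
$m^{Cm}e^{-T^{3/2}}$ if $c_2$ is small.
\item Restore $s>S$. The error is at most $e^{-\ld^2S}\int_0^T|v_{jk}|$.
\end{itemize}
Both $\ld_1S/(my)$ and $T^{3/2}/(m\ld_3y)$ are of order $R^{1/2}$, so each of
these bounds is at most $e^{-3m\ld y}$. Up to a factor $\ld$, the random errors
are dominated by quantities that decrease in $\ld$. Markov's inequality at
integer values of $\ld$ now gives \eqref{close}.
\end{proof}

\subsection{Singular values}

For an $m\times m$ matrix $N$ with singular values $s_k(N)$, let
\[
 \sF(N)=\sum_{k=1}^m\log^+s_k(N)=\max_{0\le k\le m}\log\|{\wedge^k}N\| .
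\]
Then $\sF(N)\ge\log|\det N|$, and $|\sF(N)-\sF(N')|\le m$ if $\|N-N'\|\le1$.

\begin{lemma}\label{lem_sing}
Let $c_1$ be small enough. There is an event $\Omega_m$ of probability at least
$1-1/m$ on which $M(\ld_2,g)$ is analytic in $|g|\le4$ and
\[
 \sF\big(e^{m\ld y}M(\ld,g)\big)\le Cm^2\log m+
 \begin{cases}
 A\ld & \text{\rm(i) if }\ld\in[\ld_1,\ld_3],\ g\in[1/2,1],\\
 A\ld/2 & \text{\rm(ii) if }\ld\in[\ld_1,2\ld_1],\ g\in[1/2,1],\\
 A\ld & \text{\rm(iii) if }\ld=\ld_2,\ g\in\C,\ |g|\le4 .
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the primitive of $W$ with $\xi(0)=0$. Let $\Omega_m$ be the event
that $|\xi|\le1/2$ on $[-y,2y]$ and that the oscillation of $\xi$ on every unit
interval is at most $\log m$. We replace $W$ by a mollification in the linear
term of $\cE_g$ and prove bounds that are uniform in the mollifier. The
estimates of Step~2, used with $2g$ in place of $g$, give uniform integrability.
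Hence the bounds and the analyticity pass to the limit.

\smallskip\emph{Step 1: the Ray--Knight theorem.}
For nonnegative functionals $F$,
\begin{equation}\label{RK}
 \int_0^\infty\bE[F(L_s)]\,ds=\int_\R dx\int_0^\infty dh\ \mathbf Q_{x,h}[F(L)] ;
\end{equation}
see \cite{Ray63,BoS02}. Under $\mathbf Q_{x,h}$ we have $L(0)=h$, and $L$ evolves
independently in the two directions away from $0$. Its generator is
$h\dd_h^2+\dd_h$ between $0$ and $x$, and $h\dd_h^2$ elsewhere.

Let $U$ be a potential, let $\psi$ be the solution of $\psi''=U\psi$ that decays
at $+\infty$, and suppose that $\omega=-\psi'/\psi$ is bounded above and below
by positive constants. By It\^o's formula, for $a\ge0$,
\begin{equation}\label{affine}
 \mathbf Q_{x,\cdot}\Big[e^{-\int_a^\infty UL}\,\Big|\,L(a)=h\Big]
 =\exp\Big(-\omega(a)h-\int_a^{x\vee a}\omega\Big).
\end{equation}
This also confirms the normalization in \eqref{RK}: for $F=e^{-\int UL}$, both
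sides equal $(U-\dd_x^2)^{-1}1$ at $0$.

Since $s=\int L_s$, the weight $e^{-\ld^2s}\cE_g\ind_{\{\max L\le h_*\}}$ is a
product over disjoint intervals of space. For $a\in[0,y]$, let
$\Psi_k^0(a,h)$ be the expectation of $P_k'(L)$ times the weight on $[a,\infty)$,
given $L(a)=h$, when $x\le a$. Let $\Psi_k^1(a,h)$ be the integral over $x>a$ of
the same expectation. Define $\Phi_j^0(h)$ and $\Phi_j^1(h)$ in the same way on
$(-\infty,0]$, with $P_j$. By \eqref{RK},
\begin{equation}\label{factor}
 M_{jk}=\ld\int_0^{h_*}\big(\Phi_j^0(h)\Psi_k^1(0,h)+\Phi_j^1(h)\Psi_k^0(0,h)\big)\,dh .
\end{equation}
By the Feynman--Kac formula, for $\nu\in\{0,1\}$, $0<a<y$, and $0<h<h_*$,
\begin{equation}\label{evol}
 -\dd_a\Psi^\nu_k=\Big(h\dd_h^2+\nu\dd_h-\ld^2h-\frac{g^2}2h^2+g\xi'(a)h\Big)\Psi^\nu_k
 +\nu\Psi^0_k .
\end{equation}
Both functions vanish at $h_*$. Moreover $\Psi_k^0$ vanishes at $0$, because
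$P_k'(0)=0$ and $0$ is absorbing for $h\dd_h^2$.

\smallskip\emph{Step 2: the outer factors.}
In case (iii), we have $|g|^2L^2/2\le8h_*L$ and $h_*/\ld_2^2=O(R^{-1/2})$. So in
all three cases, the modulus of the weight is at most $e^{-\int(U+1)L}$, where
$U=\ld^2/2-(\operatorname{Re}g)\xi'$. Integrating by parts on unit intervals
gives, on $\Omega_m$,
\[
 \Big|\int_a^\infty f^2\xi'\Big|
 \le C\log m\,\|f\|_{L^2(a,\infty)}\|f\|_{H^1(a,\infty)} .
\]
Since $\omega(a)$ is the minimum of $\int_a^\infty(f'^2+Uf^2)$ subject to
$f(a)=1$, we obtain $\ld/3\le\omega\le2\ld$, for $U$ and also for $U+1$. Now
\eqref{Pbd} and \eqref{affine} give
\begin{equation}\label{outer}
 |\Phi_j^0|,\ |\Phi_j^1|,\ |\Psi_k^1(y,\cdot)|\le m^{Cm},\qquad
 |\Psi_k^0(y,h)|\le m^{Cm}h .
\end{equation}

\smallskip\emph{Step 3: the evolution across $[0,y]$.}
On $\mathfrak X=L^2(\R_+,dh/h)\oplus L^2(\R_+,dh)$, let $\cL_\ld$ be the direct
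sum of the operators $-h\dd_h^2-\nu\dd_h+\ld^2h$, $\nu=0,1$. Its quadratic form is
\[
 \sum_{\nu=0,1}\int_0^\infty\big(|f_\nu'|^2+\ld^2|f_\nu|^2\big)h^\nu\,dh .
\]
Its eigenfunctions are Laguerre functions. The eigenvalues are
$2\ld,4\ld,\dots$ for $\nu=0$, and $\ld,3\ld,\dots$ for $\nu=1$. Thus the $k$th
eigenvalue of $\cL_\ld$ is $k\ld$.

Multiply $\Psi^\nu_k$ by $e^{g\xi(a)h}$. In \eqref{evol}, this removes the term
$g\xi'h$ and replaces $\dd_h$ by $\dd_h-g\xi$. Since $|g\xi|\le4$, the new terms
are bounded by $C\ld^{-1}\cL_\ld$ as quadratic forms. On functions supported in
$[0,h_*]$, the coupling term $\nu\Psi^0$ has norm at most $\sqrt{h_*}$. Hence the
resulting evolution $\cT$ from $a=y$ to $a=0$ is generated by operators whose
negatives have real part at least
\[
 \cL_*=\Big(1-\frac C\ld\Big)\cL_\ld+\frac{\operatorname{Re}(g^2)}2h^2-\sqrt{h_*},
\]
with a Dirichlet condition at $h_*$. Let $\mu_1\le\mu_2\le\cdots$ be the
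eigenvalues of $\cL_*$. The logarithmic derivative of the volume spanned by $k$
solutions is the real part of the trace of the generator on their span; see
\cite[Chapter~V]{Tem97}. Therefore
$\|{\wedge^k}\cT\|\le e^{-y(\mu_1+\cdots+\mu_k)}$.

By \eqref{factor} and \eqref{outer}, and because $e^{4h_*}\le e^m$, the matrix
$M$ is the composition of $\cT$ with two operators of norm at most $m^{Cm}$.
Hence
\begin{equation}\label{Fbd}
 \sF(e^{m\ld y}M)\le Cm^2\log m+y\sum_{k=1}^m(m\ld-\mu_k)_+ .
\end{equation}

\smallskip\emph{Step 4: the eigenvalues.}
We use the min--max principle, together with $y\le1$ and $h_*\le m$.

In case (i), we drop the term $h^2$ and get $\mu_k\ge k(\ld-C)-\sqrt{h_*}$. The
last term in \eqref{Fbd} is then at most $A\ld+Cm^2$.

In case (ii), we use $g^2h^2/2\ge h^2/8\ge(32\ld)^2h-2(32\ld)^4$. If $c_1$ is
small, this gives $\cL_*\ge\frac12\cL_{32\ld}-m\ld$, so that
$\mu_k\ge16k\ld-m\ld$. The last term in \eqref{Fbd} is then at most
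$ym^2\ld/8\le A\ld/2$.

In case (iii), we must subtract $Z=8h\min(h,h_*)$. Let $\Pi$ be the projection
onto the first $2m$ eigenfunctions of $\cL_\ld$. The three-term recurrence for
Laguerre functions gives $\|h\Pi\|\le Cm/\ld$. Also,
$Z\le8h_*\ld^{-2}\cL_\ld\le\cL_\ld/8$. Since $Z\ge0$,
\[
 Z\le2\Pi Z\Pi+2\Pi^\perp Z\Pi^\perp\le Cm^2\ld^{-2}+\tfrac14\cL_\ld\Pi^\perp .
\]
So $\mu_k\ge k(\ld-C)-Cm^2\ld^{-2}-\sqrt{h_*}$ for $k\le m$. Compared with case
(i), the additional loss in \eqref{Fbd} is $Cym^3\ld_2^{-2}=O(m^2R^{-1/2})$.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Proposition~\ref{prop_white}]
We first choose $g$. On $\Omega_m$, the function
$\Delta(g)=\det(e^{m\ld_2y}M(\ld_2,g))$ is analytic in $|g|\le4$. By
Lemma~\ref{lem_sing}(iii) and \eqref{free},
\[
 \log|\Delta(g)|\le A\ld_2+Cm^2\log m,\qquad
 \log|\Delta(0)|\ge A\ld_2-Cm\log m .
\]
Cartan's estimate \cite[Lecture~11]{Lev96} states that if $f$ is analytic with
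$|f|\le1$ on this disc and $|f(0)|\ge e^{-E}$, then
$\{g\in[1/2,1]\colon|f(g)|\le e^{-\tau E}\}$ has measure at most $Ce^{-c\tau}$.
Take $\tau=\log m$ and use Fubini's theorem. We obtain a deterministic
$g\in[1/2,1]$ such that, with probability at least $1-m^{-c}$,
\begin{equation}\label{low}
 \sF\big(e^{m\ld_2y}M(\ld_2,g)\big)\ge A\ld_2-Cm^2(\log m)^2 .
\end{equation}

By Lemma~\ref{lem_approx}, it remains to show that \eqref{tame}, \eqref{close},
and \eqref{low} cannot all hold on $\Omega_m$. Suppose that they do. Since $V$ is
entire, the function
\[
 G(\ld)=\sF\big(e^{m\ld y}V(\ld)\big)-A\operatorname{Re}\ld
\]
is subharmonic. Let $E=Cm^2\log m$. By \eqref{tame}, \eqref{close}, and
Lemma~\ref{lem_sing},
\begin{align*}
 G(\ld)&\le E+m^2y\operatorname{Re}\ld &&\text{for }\operatorname{Re}\ld\ge0,\\
 G(\ld)&\le E &&\text{for }\ld\in[\ld_1,\ld_3],\\
 G(\ld)&\le E-cm^2R^{3/2} &&\text{for }\ld\in[\ld_1,2\ld_1].
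\end{align*}

Consider either quarter of the disc $|\ld|<\ld_3$ in the right half-plane. Seen
from a point with $|\ld|=2\ld_2$, the segment $[0,\ld_1]$ has harmonic measure at
most $C(\ld_1/\ld_2)^2$, and the arc has harmonic measure at most
$C(\ld_2/\ld_3)^2$. On the rest of the boundary, $G\le E$. Hence, for
$|\ld|=2\ld_2$ and $\operatorname{Re}\ld\ge0$,
\[
 G(\ld)\le E+Cm^2y\big(\ld_1R^{-2}+\ld_3R^{-6}\big)\le2E .
\]

Now consider the right half of the disc $|\ld|<2\ld_2$, slit along
$[\ld_1,2\ld_1]$. Seen from $\ld_2$, the slit has harmonic measure at least $c/R$.
To see this, compare it on $3\ld_1\le|\ld|\le2\ld_2$ with a small multiple of
$\ld_1\operatorname{Re}\big(\ld^{-1}-\ld/(2\ld_2)^2\big)$. It follows that
\[
 G(\ld_2)\le2E-cm^2R^{1/2}=2E-cm^2(\log m)^3 .
\]
But \eqref{low} and \eqref{close} give $G(\ld_2)\ge-Cm^2(\log m)^2$. This is a
contradiction for large $m$.
\end{proof}

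\section{Proof of Theorem~\ref{thm_rough}: white and rough time-dependent noise}
\label{sec_rough}

In this section, $H_0<1$ and $k$ is a large power of two. With an integer
$\theta\ge1$ to be fixed in Section~\ref{ss_end}, set
\[
 \ell=\lceil(\log k)^2\rceil,\quad r=\ell^\theta,\quad T=kr,\quad
 g_0=T^{1/2-H_0}r^{1/2-H},\quad g_1=r^{1/2+2H}g_0 .
\]
Constants do not depend on $\theta$, although the required size of $k$ does.
Note that $r^Cg_1\to0$ for every $C$.

\subsection{A derivative along a broken light ray}

For $0\le i\le k$, let $z_i=(ir+1,(r-10)\ind_{\{i\text{ odd}\}})$. For $i<k$, let
$Q_i=z_i+[-1,1]^2$ and $d_i=\iota^{-1}(\frac12\ind_{Q_i})$, so that
$\|d_i\|_\HH\le C$. Let $y_i$, $i<k$, be independent uniform points of $Q_i$,
with expectation $\bE$, and let $y_k=z_k$. Then $y_0\prec\cdots\prec y_k$. By
\eqref{chaos},
\begin{equation}\label{defJ}
 D_{d_0}\cdots D_{d_{k-1}}u_g(z_k)=g^kJ(g),\qquad
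 J(g)=\sum_{n\ge0}g^nJ_n,\quad J_n=I_n(F_n),
\end{equation}
where $F_n=2^{-n}\bE[\chi_y]/n!$. Here $\chi_y$ is the indicator that $n$ given
points, together with $y_0,\dots,y_{k-1}$, form a chain below $z_k$.

We call $\{z\colon y_{i-1}\prec z\prec y_i\}$ the $i$th \emph{leg}, and we adjoin
$\{z\prec y_0\}$ to the first leg. All legs lie in the box
$\cB=[0,T+1]\times[-r,2r]$.

\begin{lemma}\label{lem_tube}
Let $n\ge1$, $\delta=\min(1,k/n)$, and $q\in\{1,r\}$. Then
\[
 \|J_n\|_2^2\le C^{n+kq}
 \Big(T^{2H_0-1}r^{2H-1}q^{-2H}\delta^{1+2H}+r^{2H_0}\delta^{2H}\Big)^n .
\]
\end{lemma}

\begin{proof}
It suffices to prove this bound for $\|\chi_y\|^2_{\HH^{\otimes n}}/n!$, for each
fixed $y$. Put $s=1/2-H$.

\smallskip\emph{Step 1: cells.}
On the $i$th leg, use the coordinates $a=t\pm x$ and $b=t\mp x$, with the upper
signs for odd $i$. They range in intervals of lengths $3r$ and $20$, and both
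increase along a chain. Cut the range of $b$ into $O(1/\delta)$ \emph{rows} of
length at most $\delta$, and the range of $a$ into $q$ equal \emph{columns}.
Given a chain, cut each column $c$ that contains $n_c\ge1$ of its points into
$n_c$ equal \emph{subcolumns}.

A \emph{pattern} records the leg, row, column, and subcolumn of each point, in
the order of the chain. By monotonicity, there are at most $C^{n+kq}$ patterns.
So we may replace $\chi_y$ by its restriction $\chi$ to one pattern. Let $w_c$ be
the total length of the occupied rows in column $c$. Then
$w_c\le\min(n_c\delta,20)\le C(n_c\delta)^{2H}$.

\smallskip\emph{Step 2: comparison of norms.}
Let $h$ be supported in the union of the occupied cells. Let $h_c(b,x)$ be its
restriction to column $c$, in the coordinates $(b,x)$. We claim that
\begin{equation}\label{compare}
 \|h\|_\HH^2\le C\,\frac{T^{2H_0-1}}r\sum_cw_c\int\|h_c(b,\cdot)\|_{\dot H^s}^2\,db
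 +Cr^{2H_0-1}\int\|h(t,\cdot)\|_{\dot H^s}^2\,dt .
\end{equation}
The legs occupy consecutive time intervals $I_i$ of length $r+O(1)$. Write
$h=\bar h+h^\circ$, where $\bar h$ is the time average of $h$ on each $I_i$. The
time primitive of $h^\circ$ vanishes at the ends of these intervals. Hence
$\|h^\circ\|_{\dot H^{-1}}\le Cr\|h^\circ\|_{L^2}$ in the time variable, and
interpolation bounds $\|h^\circ\|_\HH^2$ by the second term of \eqref{compare}.
By \eqref{schur},
\[
 \|\bar h\|_\HH^2\le C\,\frac{T^{2H_0-1}}r\sum_i
 \Big\|\int_{I_i}h(t,\cdot)\,dt\Big\|_{\dot H^s}^2 .
\]
The inner integral is the sum of $\int h_c(b,\cdot)\,db$ over the columns of the
$i$th leg. Since $q\le r$, the projections of these columns on the $x$-axis have
bounded overlap. Now (S4) and the Cauchy--Schwarz inequality in $b$ give
\eqref{compare}.

\smallskip\emph{Step 3: integration.}
Apply \eqref{compare} in each of the $n$ variables. This gives $2^n$ terms. In
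each term, call a variable \emph{slow} or \emph{fast} according to whether it is
measured by the first or the second norm in \eqref{compare}.

The function $\chi$ is the sum of the $n!$ permutations of the indicator
$\chi^{\rm o}$ of increasing chains with the given pattern. The order of two slow
points is determined by their legs and $b$-coordinates. The order of two fast
points is determined by their times. So distinct permutations that give the same
set $S$ of ranks to the slow variables contribute orthogonal functions. By the
Cauchy--Schwarz inequality over $S$,
\[
 \|\chi\|_{\HH^{\otimes n}}^2\le C^nn!\max_S\|\chi^{\rm o}\|_S^2,
\]
where $\|\cdot\|_S$ is the tensor norm in which the points with ranks in $S$ are
slow.

Fix $b$ for the slow points and $t$ for the fast points. As a function of
$x_1,\dots,x_n$, the kernel $\chi^{\rm o}$ is a product of $O(n+k)$ indicators of
half-planes and $n$ indicators of intervals. We remove the former by
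Lemma~\ref{lem_half}. For a slow point in column $c$, the variable $x$ lies in an
interval of length $Cr/(qn_c)$, and $b$ lies in an interval of length $\delta$.
This point contributes the factor
\[
 C\,\frac{T^{2H_0-1}}r\,w_c\,\delta\Big(\frac r{qn_c}\Big)^{2H}
 \le CT^{2H_0-1}r^{2H-1}q^{-2H}\delta^{1+2H}.
\]
For a fast point, $x$ lies in an interval of length $\delta$, and $t$ lies in an
interval of length $2r$. This point contributes $Cr^{2H_0}\delta^{2H}$.
\end{proof}

Taking $q=1$ gives
\begin{equation}\label{Jsmall}
 g_0^n\|J_n\|_2\le C^{n+k}\delta^{Hn},\qquad\text{and hence}\qquad
 \sum_ng_0^n\|J_n\|_2\le e^{Ck}.
\end{equation}
In particular, $J$ is almost surely entire. Taking $q=r$ gives
\[
 g_1^n\|J_n\|_2\le C^{n+T}\big((T/n)^{1+2H}+\delta^{2H}\big)^{n/2}.
\]
The right side is at most $C^T2^{-n}$ when $n/T$ exceeds a large constant, and at
most $e^{CT}$ otherwise. Therefore
\begin{equation}\label{Jlarge}
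 \sum_ng_1^n\|J_n\|_2\le e^{CT}.
\end{equation}
From \eqref{Jsmall} to \eqref{Jlarge}, the coupling is multiplied by
$r^{1/2+2H}$ while the exponent is multiplied only by $r$. As $H>1/4$, this is
the growth of order less than one that we need.

\subsection{A pathwise lower bound for one coefficient}

\begin{lemma}\label{lem_coef}
There is a constant $C_*$ such that, for all large $k$, some $n\ge k\ell$
satisfies
\[
 \PP\big(|J_n|\ge(\ell^{C_*}g_0)^{-n}\big)\ge1/2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the subspace.}
Let $K$ be the largest power of two not exceeding $k^{(1-H_0)/4}$, and let
\[
 \cI=\bigcup_{j=0}^{2K-1}\Big[\frac{jT}{2K}+2r,\ \frac{(j+1)T}{2K}-2r\Big],
 \qquad V^0=\ind_{\cI\times[-r,2r]} .
\]
Let $\cS$ be the space of products of $V^0$ with functions that are constant on
the cells of the grid $\frac TK\mathbb Z\times\frac rK\mathbb Z$. Its dimension
is $M=3K^2\le\sqrt k$. Let $\cK$ be the orthogonal complement of
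$\{h\colon\ind_\cB\iota h=0\}$ in $\{h\in\HH\colon\ind_\cB\iota h\in\cS\}$. Then
$h\mapsto\ind_\cB\iota h$ is a bijection from $\cK$ to $\cS$. Let $\Pi$ be the
projection onto $\cK$.

Fix a small $\eps>0$ with $H_0-\eps>1/2$, $H_0+\eps<1$, and $H-\eps>1/4$. We
claim that, for $h$ supported in $\cB$,
\begin{equation}\label{amplify}
 \|h\|_\HH+K^\eps\|\Pi^\perp h\|_\HH\le C(Tr)^\eps\|h\|_{\HH_{H_0-\eps,H-\eps}} .
\end{equation}
Such an $h$ is orthogonal to $\{h'\colon\ind_\cB\iota h'=0\}$. So, with
$U=\iota h$, we have $\|\Pi^\perp h\|_\HH\le\|\ind_\cB U-V\|_{\HH^*}$ for every
$V\in\cS$. Rescale time by $T$ and space by $r$, which accounts for the factor
$(Tr)^\eps$. Take $V=V^0A_KU$, where $A_K$ acts in both variables. Then
\[
 \ind_\cB U-V=\ind_\cB(U-A_KU)+(\ind_\cB-V^0)A_KU .
\]
By (S1)--(S3), the first term has norm at most
$CK^{-\eps}\|h\|_{\HH_{H_0-\eps,H-\eps}}$. The second term lives on $O(K)$ time
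intervals of length $O(1/k)$. On each of them, $A_KU$ is constant in time, with
spatial norm at most $CK\|U\|_{\HH^*}$. By (S1), the second term has norm at most
$CK^2k^{H_0-1}\|h\|_\HH\le CK^{-2}\|h\|_\HH$. Together with (S3), this proves
\eqref{amplify}.

Combine \eqref{amplify} with Lemma~\ref{lem_tube} for the parameters
$(H_0-\eps,H-\eps)$ and $q=1$. Since $T^{2\eps}r^{2H_0}\le g_0^{-2}$, we obtain,
for $n\ge k$,
\begin{equation}\label{Abd}
 \big\|I_n\big((\Pi+K^\eps\Pi^\perp)^{\otimes n}F_n\big)\big\|_2\le(C/g_0)^n .
\end{equation}

\smallskip\emph{Step 2: a perfect square.}
For $V\in\cS$, let $\mathsf w(V)=\sum_n\int F_nV^{\otimes n}$. Then
\[
 \mathsf w(V)=\bE\prod_{i=1}^kG_i(V),\qquad
 G_i(V)=\sum_{n\ge0}2^{-n}
 \int_{y_{i-1}\prec\zeta_1\prec\cdots\prec\zeta_n\prec y_i}\prod_{j=1}^nV(\zeta_j)\,d\zeta .
\]
Divide the legs into $2K$ consecutive groups of $k/(2K)$ legs each. The potential
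$V$ vanishes on the first and last leg of every group, so $G_i=1$ on these legs.
The expectation therefore factors over the groups. For each $j$, the groups
numbered $2j-1$ and $2j$ are time translates of each other and carry the same
potential. Their factors are equal. Hence
\begin{equation}\label{square}
 \mathsf w(V)\ge0\qquad\text{for all }V\in\cS .
\end{equation}

Let $v=\ell^4/r$, and suppose that $V\ge vV^0$. Each leg has area at least $2r$,
and all but $O(K)$ legs lie in the support of $V^0$. For those legs,
\[
 G_i(V)\ge\sum_n\frac{(vr)^n}{(n!)^2}\ge\cosh(\ell^2).
\]
The other legs have $G_i\ge1$. So $\mathsf w(V)\ge e^{k\ell^2/2}$.

Let $e_1,\dots,e_M$ be an orthonormal basis of $\cK$, and put
\[
 X_l=W(e_l),\qquad V_X=\sum_lX_l\ind_\cB\iota e_l,\qquad g=\ell^4g_0 .
\]
Then $v/g=\sqrt k\,T^{H_0-1}r^{H-1}$. On a rectangle $Q$ where $V_X$ is constant,
its value has standard deviation at most $\|\ind_Q\|_\HH/|Q|$. So each of the $M$
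values of $V_X$ has standard deviation at most $CK^2T^{H_0-1}r^{H-1}$. Since
$K^6\le k^{3/4}$, Chebyshev's inequality gives $\PP(\sup|gV_X|\le v)\ge1/2$.

By (S1), $\|V^0\|_{\HH^*}\le CT^{1-H_0}r^{1-H}$. Thus adding $2vV^0$ to $gV_X$
corresponds to a shift of $X$ of length at most $C\sqrt k$. The Cameron--Martin
formula for symmetric sets yields
\[
 \PP\big(\sup|gV_X-2vV^0|\le v\big)\ge e^{-Ck}.
\]
On this event, $gV_X\ge vV^0$. Let $\sm_n=\E\int F_nV_X^{\otimes n}$. By
\eqref{square},
\begin{equation}\label{sumlow}
 \sum_ng^n\sm_n=\E\,\mathsf w(gV_X)\ge e^{k\ell^2/3}.
\end{equation}

\smallskip\emph{Step 3: the choice of $n$.}
We have $|\int F_nV_X^{\otimes n}|\le\|J_n\|_2|X|^n/\sqrt{n!}$ and
$\E|X|^n\le\sqrt{n!}\,e^{(M+n)/2}$. So \eqref{Jsmall} gives
\[
 g^n|\sm_n|\le C^{n+k}\ell^{4n}\delta^{Hn},
\]
and also justifies the interchange in \eqref{sumlow}. The terms with $n<k\ell$
sum to at most $e^{Ck\ell\log\ell}$. The terms with $n>k^2$ sum to at most $1$.
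Hence some $n\in[k\ell,k^2]$ satisfies $|\sm_n|\ge g^{-n}$.

For this $n$, we have $K^\eps\ge n^\gamma$ with $\gamma=\gamma(H_0,H)>0$. By
\eqref{Abd}, Proposition~\ref{prop_typ} applies with $\cA=(C/g_0)^n$ and
$\Lambda=C\ell^4$. This proves the lemma.
\end{proof}

\subsection{From complex to real coupling}\label{ss_end}

\begin{proof}[Proof of Theorem~\ref{thm_rough}]
Fix $\theta>2C_*/(4H-1)$. Put $g_2=e\ell^{C_*}g_0$ and
$\Gamma(g)=\E\log^+|J(g)|$. By Cauchy's estimate and Lemma~\ref{lem_coef},
$\max_{|g|=g_2}|J(g)|\ge e^{k\ell}$ with probability at least $1/2$. Since
$\log^+|J|$ is subharmonic, its maximum on $|g|=g_2$ is at most three times its
mean on $|g|=2g_2$. Hence
\[
 \sup_{|g|=2g_2}\Gamma(g)\ge k\ell/6 .
\]

By \eqref{Jlarge}, $\Gamma\le CT$ on the disc $|g|\le g_1$. In the upper or lower
half of this disc, the arc has harmonic measure at most $Cg_2/g_1$ when seen from
$|g|=2g_2$. Therefore
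\[
 \frac{k\ell}6\le\sup_{[-g_1,g_1]}\Gamma+\frac{Cg_2}{g_1}T
 \le\sup_{[-g_1,g_1]}\Gamma+Ck\ell^{C_*}r^{1/2-2H}.
\]
The last term is $o(k)$ by the choice of $\theta$. The symmetry $W\mapsto-W$
gives $\Gamma(-g)=\Gamma(g)$, and \eqref{Jsmall} gives $\Gamma\le Ck$ on
$[0,g_0]$. So there is $g\in[g_0,g_1]$ with $\Gamma(g)\ge k\ell/8$. By
\eqref{Jlarge}, $\E(\log^+|J(g)|)^2\le CT^2$. The Paley--Zygmund inequality now
gives
\begin{equation}\label{PZ}
 p\coloneqq\PP\big(|J(g)|\ge e^{k\ell/16}\big)\ge c/r^2 .
\end{equation}

To raise this probability, we use translates. Let
$N=\lfloor k^{(2H_0-1)/5}\rfloor$. For $1\le j\le N$, let $E_j$ be the event in
\eqref{PZ} for the construction shifted by $10rj$ in space. It depends only on
the noise in the correspondingly shifted box. If $h$ and $h'$ are supported in
the boxes with indices $j\ne j'$, then (S4) and (S3) give
\[
 |\langle h,h'\rangle_\HH|\le C|j-j'|^{2H-2}\|h\|_\HH\|h'\|_\HH
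\]
for $H<1/2$. For $H=1/2$, the inner product vanishes. The maximal correlation of
two Gaussian $\sigma$-fields equals the cosine of the angle between their
Gaussian spaces \cite[Chapter~10]{Jan97}. Hence $\sum_j\ind_{E_j}$ has mean $Np$
and variance at most $CNp$. So some $E_j$ occurs with probability at least
$1-C/(Np)$.

Apply Corollary~\ref{cor_der}, with $d=T^4$, to each translate of \eqref{defJ}.
The hypothesis holds by \eqref{kernel}, and $1/T\le g\le1$. With probability at
least $1-1/k$, every translate satisfies $|J(g)|\le T^{Ck}(1+|u_g(z_k)|)$. Since
$\ell/\log T\to\infty$, we conclude that
\[
 \PP\Big(\max_{|x|\le10rN}|u_g(T+1,x)|\le e^k\Big)\le k^{-c}.
\]

It remains to rescale. Let $\varrho=g_1^{1/(H_0+H)}$ and $t_k=\varrho(T+1)$.
Since $\varrho\le\sqrt{g_1}$, we have $10rN\varrho\le1$ for large $k$. So
\eqref{scale} and $g\le g_1$ give
\[
 \PP\Big(\max_{s\le t_k,\ |x|\le1}|u(s,x)|\le e^k\Big)\le k^{-c}.
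\]
Because $g_1^2=T^{1-2H_0}r^{2+2H}$,
\[
 t_k^\beta\asymp Tr^{(2+2H)/(1+2H)}\asymp k(\log k)^{\kappa_0}
\]
for some $\kappa_0=\kappa_0(H_0,H)$. Apply the Borel--Cantelli lemma along the
powers of two, and use the monotonicity of the running maximum. This gives the
lower bound for any $\kappa>\kappa_0$. The upper bound is in
Proposition~\ref{prop_up}.
\end{proof}

\end{document}
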